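\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}{\mathcal{AV}}
\newcommand{\sq}{\mathcal{SS}}
\newcommand{\rsq}{\mathcal{RSS}}

\title{A short enumeration of shuffle squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{shuffle square} is a word formed by interleaving two copies of one word. He, Huang, Nam, and Thaper proved that the number of shuffle squares of length $2n$ on $k$ letters is
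\[
\frac{1}{n+1}\binom{2n}{n}k^n-\binom{2n-1}{n+1}k^{n-1}+O_n(k^{n-2}),
\]
as conjectured by Henshall, Rampersad, and Shallit. We give a one-page proof with an explicit error term. It counts the regular twins of Bukh and Zhou, and observes that they are unique in a shuffle square with at least $n-1$ distinct letters. We also shorten the proof of the companion formula for reverse shuffle squares.
\end{abstract}

\maketitle

\section{Introduction}

Let $[k]=\{1,\dots,k\}$, and write $w^R$ for the word $w$ read backwards. A \emph{shuffle} of two words is any word obtained by interleaving them, keeping the letters of each in order. A shuffle of $w$ with $w$ is a \emph{shuffle square}, and a shuffle of $w$ with $w^R$ is a \emph{reverse shuffle square}. We denote the sets of such words in $[k]^{2n}$ by $\sq_k(n)$ and $\rsq_k(n)$.

The problem of counting these words was posed by Henshall, Rampersad, and Shallit \cite{HRS}. Shuffle squares are hard to recognize: this is NP-complete by work of Buss and Soltys \cite{BS} and Rizzi and Vialette \cite{RV}, and it remains so for two letters by work of Bulteau and Vialette \cite{BV}. Nevertheless, their number is understood in two opposite regimes. For $k=2$ and $n\to\infty$, He and Post \cite{HP} showed that they make up asymptotically half of all words of length $2n$. For $n$ fixed and $k\to\infty$, He, Huang, Nam, and Thaper \cite{HHNT} established a formula conjectured in \cite{HRS}.

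The purpose of this paper is to give a simpler proof of the latter result. Throughout, $C_n=\frac{1}{n+1}\binom{2n}{n}$ is the $n$th Catalan number.

\begin{theorem}[\cite{HHNT}]\label{thm:ss}
If $n\ge 1$ and $k\ge 2$, then
\[
\card{\sq_k(n)}=C_nk^n-\binom{2n-1}{n+1}k^{n-1}+O_n(k^{n-2}).
\]
\end{theorem}

Our proof bounds the absolute value of the error term by $n^4C_nk^{n-2}$.

The only earlier proof we know of is the one in \cite{HHNT}. It applies inclusion-exclusion over all families of non-nesting matchings, and sorts the terms by the number of components in the union of the family. It then matches the second-order terms with valleys of Dyck paths, by way of Young tableaux, and counts valleys with a generating function. We avoid the overcount instead of correcting it. Each shuffle square is assigned a Dyck path in a normal form, and the words having a given path in normal form are counted by a product. Both terms of the formula come from expanding that product.

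The normal form and the product are due to Bukh and Zhou \cite[Section 4]{BZ}, who used them in a union bound for the twins problem of Axenovich, Person, and Puzynina \cite{APP}. The same normal form underlies the canonical twins of Grytczuk, Pawlik, and Ruci\'nski \cite{GPR}. What we add is that the resulting upper bound is sharp to second order, because the normal form is unique when the word has at least $n-1$ distinct letters (Lemma~\ref{lem:unique}). The four positions considered in that lemma also appear in \cite[Section 3]{HHNT}; here a single identity for heights takes the place of the case analysis of matchings.

We also give a shorter proof of the corresponding result for reverse shuffle squares.

\begin{theorem}[\cite{HHNT}]\label{thm:rss}
If $k\ge 2$, then $\card{\rsq_k(1)}=k$, and for every $n\ge 2$,
\[
\card{\rsq_k(n)}=C_nk^n-\frac{2n^3+9n^2-35n+30}{n(n+1)(n+2)}\binom{2n-2}{n-1}k^{n-1}+O_n(k^{n-2}).
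\]
\end{theorem}

Here we follow \cite{HHNT} in reducing to pairs of pattern-avoiding permutations that differ by a transposition, and in building some of these pairs from two smaller permutations. The saving comes from counting the remaining pairs as descents. This removes the Catalan convolution identity and the inclusion-exclusion over four types of pairs used there.

Section~\ref{sec:prelim} contains a few elementary counts. Theorem~\ref{thm:ss} is proved in Section~\ref{sec:ss}, using only Propositions~\ref{prop:valleys} and~\ref{prop:few}. Theorem~\ref{thm:rss} is proved independently in Section~\ref{sec:rss}. The constant implicit in $O_n(\cdot)$ depends on $n$ alone.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Dyck paths]
For $p\in\{U,D\}^{2n}$, the \emph{height} $h_p(t)$ is the number of $U$'s minus the number of $D$'s among $p_1,\dots,p_t$. We call $p$ a \emph{Dyck path} if $h_p\ge 0$ and $h_p(2n)=0$. Equivalently, $p$ has $n$ steps of each kind, and its $r$th $U$ precedes its $r$th $D$ for every $r$. A \emph{peak} is a pair of consecutive steps $UD$, and a \emph{valley} is a pair of consecutive steps $DU$.
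\end{definition}

Let $\cD_n$ be the set of Dyck paths with $2n$ steps, so that $\card{\cD_n}=C_n$, and let $v(p)$ be the number of valleys of $p$. The following count is classical (see \cite{Deutsch}).

\begin{proposition}\label{prop:valleys}
For $n\ge 1$, we have $\sum_{p\in\cD_n}v(p)=\binom{2n-1}{n+1}$.
\end{proposition}

\begin{proof}
A path in $\cD_n$ with a marked peak arises in exactly one way by inserting $UD$ at one of the $2n-1$ vertices of a path in $\cD_{n-1}$. Every path in $\cD_n$ has one more peak than it has valleys. The sum is therefore $(2n-1)C_{n-1}-C_n=\binom{2n-1}{n+1}$.
\end{proof}

\begin{proposition}\label{prop:few}
At most $n^4k^{n-2}$ words in $[k]^n$ have fewer than $n-1$ distinct letters.
\end{proposition}

\begin{proof}
Such a word has two positions that each repeat an earlier letter. It is determined by these two positions, the two earlier positions they copy, and its other $n-2$ letters.
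\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:rss}.

\begin{definition}[Permutations]
We write $\av_n$ for the set of permutations of $[n]$ that \emph{avoid $321$}, that is, have no decreasing subsequence of length three. A \emph{descent} of $\pi$ is an index $t$ with $\pi(t)>\pi(t+1)$. The \emph{direct sum} $\alpha\oplus\beta$ consists of $\alpha$ followed by a copy of $\beta$ whose entries are increased by the length of $\alpha$.
\end{definition}

We use two standard facts. First, a permutation avoids $321$ if and only if it is a union of two increasing subsequences. Second, if $m_0=0$ and $m_t=\max\{\pi(1),\dots,\pi(t)\}$, then
\begin{equation}\label{eq:bijection}
\pi\longmapsto U^{m_1-m_0}D\,U^{m_2-m_1}D\cdots U^{m_n-m_{n-1}}D
\end{equation}
is a bijection from $\av_n$ to $\cD_n$ (see \cite{Kratt}, up to reversal). The path records the positions and values of the left-to-right maxima, and the other entries are filled in increasingly. In particular, $\card{\av_n}=C_n$.

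\begin{proposition}\label{prop:descents}
For $n\ge 1$, the permutations in $\av_n$ have $(n-1)C_{n-1}$ descents in total.
\end{proposition}

\begin{proof}
For $\pi\in\av_n$, the index $t$ is a descent exactly when $\pi(t)$ is a left-to-right maximum and $\pi(t+1)$ is not. Under \eqref{eq:bijection}, descents thus become peaks followed by $D$. A marked peak of this kind arises by inserting $UD$ just before one of the $n-1$ steps $D$ of a path in $\cD_{n-1}$.
\end{proof}

\section{Counting Shuffle Squares}\label{sec:ss}

In this section we prove Theorem~\ref{thm:ss}.

\begin{definition}
A \emph{splitting} of $s\in[k]^{2n}$ is a word $p\in\{U,D\}^{2n}$ such that the letters of $s$ at the $U$'s of $p$ spell the same word as the letters at the $D$'s. It is \emph{regular} if $p$ is a Dyck path and $s_t\ne s_{t+1}$ whenever $p_tp_{t+1}=DU$.
\end{definition}

The shuffle squares are exactly the words that have a splitting. The first lemma is a special case of a lemma of Bukh and Zhou \cite[Section 4]{BZ}.

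\begin{lemma}\label{lem:exists}
Every shuffle square has a regular splitting.
\end{lemma}

\begin{proof}
Take the lexicographically first splitting $p$, where $U<D$. If $p$ is not a Dyck path, then $h_p(t)=0$ and $p_{t+1}=D$ for some $t\ge 0$. The two subsequences have spelled the same word up to position $t$, so exchanging $U$ and $D$ at all later positions gives an earlier splitting. If $p_tp_{t+1}=DU$ and $s_t=s_{t+1}$, then changing these two steps to $UD$ gives an earlier splitting. Hence $p$ is regular.
\end{proof}

\begin{lemma}\label{lem:unique}
A word in $[k]^{2n}$ with at least $n-1$ distinct letters has at most one regular splitting.
\end{lemma}

\begin{proof}
Suppose $p\neq q$ are regular splittings of such a word $s$. In each of them, the $r$th $U$ precedes the $r$th $D$ and carries the same letter. So every letter of $s$ occurs exactly twice, except for at most one that occurs four times, and both paths read $UD$ on each letter that occurs twice. As $p\ne q$, some letter occupies four positions $a<b<c<d$, on which one path, say $p$, reads $UDUD$ and the other reads $UUDD$. Thus $h_q-h_p$ equals $2$ at $b,\dots,c-1$ and vanishes elsewhere.

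Now consider a letter that occurs only at positions $t<t'$. In either path these are the $r$th $U$ and the $r$th $D$ for some $r$, so $t+h(t)=2r=t'-h(t')$, where $h$ is the height of that path. Therefore
\[
h_p(t)+h_p(t')=t'-t=h_q(t)+h_q(t'),
\]
and neither $t$ nor $t'$ lies between $b$ and $c$. It follows that $c=b+1$. But then $p_bp_{b+1}=DU$ and $s_b=s_{b+1}$, so $p$ is not regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Let $N$ be the number of pairs $(s,p)$ in which $p$ is a regular splitting of $s\in[k]^{2n}$. Given $p\in\cD_n$, choose the letters of $s$ from left to right. The letter at each $D$ is forced. There are $k-1$ choices at a $U$ immediately following a $D$, and $k$ choices at any other $U$. Hence, by Proposition~\ref{prop:valleys},
\begin{equation}\label{eq:N}
N=\sum_{p\in\cD_n}k^{n}\Bigl(1-\frac1k\Bigr)^{v(p)}=C_nk^n-\binom{2n-1}{n+1}k^{n-1}+E,
\end{equation}
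where $0\le E\le\binom n2C_nk^{n-2}$, because $0\le(1-1/k)^v-(1-v/k)\le\binom v2k^{-2}$.

By Lemmas~\ref{lem:exists} and~\ref{lem:unique}, $N$ counts every shuffle square at least once, and counts it exactly once unless it has fewer than $n-1$ distinct letters. A pair $(s,p)$ is determined by $p$ and the word spelled at its $U$'s, so Proposition~\ref{prop:few} gives
\[
0\le N-\card{\sq_k(n)}\le n^4C_nk^{n-2}.
\]
Together with \eqref{eq:N}, this proves the theorem, with error at most $n^4C_nk^{n-2}$ in absolute value.
\end{proof}

\begin{example}
For $n=3$, the sum in \eqref{eq:N} is $k^3+3k^2(k-1)+k(k-1)^2=5k^3-5k^2+k$, the polynomial found empirically in \cite{HRS}. The threshold $n-1$ in Lemma~\ref{lem:unique} cannot be lowered: for $n=4$, the word $11221122$ has the regular splittings $UDUDUDUD$ and $UUUUDDDD$.
\end{example}

\section{Counting Reverse Shuffle Squares}\label{sec:rss}

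In this section we prove Theorem~\ref{thm:rss}. For $y\in[k]^n$ and a permutation $\pi$ of $[n]$, put $y\circ\pi=y_{\pi(1)}\cdots y_{\pi(n)}$. The next two lemmas appear in \cite[Section 4]{HHNT}, in terms of $123$-avoiding permutations. Our proof of the first uses the way halves are compared in \cite{HRS}.

\begin{lemma}\label{lem:halves}
For $x,y\in[k]^n$, the word $xy^R$ is a reverse shuffle square if and only if $x=y\circ\pi$ for some $\pi\in\av_n$.
\end{lemma}

\begin{proof}
Suppose $xy^R$ is a shuffle of $w$ and $w^R$. Then $x$ is a shuffle of a prefix $u$ of $w$ and a prefix $z$ of $w^R$, whose lengths sum to $n$. Thus $w=uz^R$ and $w^R=zu^R$, so $y$ is also a shuffle of $u$ and $z$. Conversely, if $x$ and $y$ are both shuffles of $u$ and $z$, then $xy^R$ is a shuffle of $uz^R$ and its reverse $zu^R$. Finally, $x$ and $y$ are shuffles of the same two words exactly when $x=y\circ\pi$ for a permutation $\pi$ that is a union of two increasing subsequences.
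\end{proof}

Let $B_n$ be the number of unordered pairs of permutations in $\av_n$ that differ by a transposition.

\begin{lemma}\label{lem:reduction}
For $n\ge 2$, we have $\card{\rsq_k(n)}=C_nk^n-B_nk^{n-1}+O_n(k^{n-2})$.
\end{lemma}

\begin{proof}
There are $C_nk^n$ triples $(x,y,\pi)$ with $\pi\in\av_n$ and $x=y\circ\pi$, and by Lemma~\ref{lem:halves} the words $xy^R$ they produce are exactly the reverse shuffle squares. By Proposition~\ref{prop:few}, only $O_n(k^{n-2})$ triples have fewer than $n-1$ distinct letters in $x$. If $x$ has $n$ distinct letters, then $(x,y)$ determines $\pi$. If its only repetition is $x_i=x_j$, then $(x,y)$ determines $\pi$ up to exchanging $\pi(i)$ and $\pi(j)$, and $xy^R$ is counted twice precisely when both permutations lie in $\av_n$. Choosing the pair of permutations and then $x$, we see that this happens for $B_n\,k(k-1)\cdots(k-n+2)=B_nk^{n-1}+O_n(k^{n-2})$ words.
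\end{proof}

\subsection{Evaluating $B_n$}

\begin{lemma}\label{lem:B}
For $n\ge 2$, we have $B_n=2C_{n+1}-8C_n+(2n+3)C_{n-1}$.
\end{lemma}

\begin{proof}
Write each pair as $\{\sigma,\pi\}$, where
\[
\sigma(i)=\pi(j)=\ell,\qquad \sigma(j)=\pi(i)=m,\qquad i<j,\qquad \ell<m.
\]
Call the pair \emph{adjacent} if $j=i+1$ or $m=\ell+1$. Inverting both permutations preserves $321$-avoidance and exchanges the roles of $(i,j)$ and $(\ell,m)$. Since $\pi$ avoids $321$,
\begin{equation}\label{eq:outer}
\pi(t)<m\ \text{ for } t<i,\qquad \pi(t)>\ell\ \text{ for } t>j.
\end{equation}

\medskip
\noindent\textbf{Adjacent pairs.} Exchanging the two entries of a descent creates no new decreasing subsequence. So pairs with $j=i+1$ correspond to descents of permutations in $\av_n$, and there are $(n-1)C_{n-1}$ of them by Proposition~\ref{prop:descents}. By inversion, equally many have $m=\ell+1$. By \eqref{eq:outer}, both conditions hold exactly when $\pi=\alpha\oplus 21\oplus\beta$ with $\alpha\in\av_{i-1}$ and $\beta\in\av_{n-i-1}$, which gives $\sum_{i=1}^{n-1}C_{i-1}C_{n-i-1}=C_{n-1}$ pairs. In all, there are $(2n-3)C_{n-1}$ adjacent pairs.

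\medskip
\noindent\textbf{Non-adjacent pairs.} Call an entry \emph{inner} if its position is strictly between $i$ and $j$, and \emph{intermediate} if its value is strictly between $\ell$ and $m$. Entries of both kinds exist, and none is of both kinds since $\pi$ avoids $321$. Thus each inner entry is \emph{high} (greater than $m$) or \emph{low} (less than $\ell$), and each intermediate entry is \emph{left} (before position $i$) or \emph{right} (after position $j$). In $\sigma$, a left entry and a low entry would form a $321$ with $\ell$, while a high entry and a right entry would form one with $m$. Hence either all inner entries are high and all intermediate entries are left, or all inner entries are low and all intermediate entries are right. Inversion exchanges these alternatives, so we count the first and double the result.

In the first alternative, \eqref{eq:outer} shows that the first $i$ entries of $\sigma$ are exactly those less than $m$. So $\sigma=\alpha\oplus\beta$ with $\alpha\in\av_i$ and $\beta\in\av_{n-i}$, where $\ell$ is the last entry of the first block and $m$ is the smallest entry of the second. Non-adjacency says that $\alpha$ does not end with its largest entry and $\beta$ does not begin with its smallest.

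Conversely, take any such $\alpha$ and $\beta$, and obtain $\pi$ from $\sigma=\alpha\oplus\beta\in\av_n$ by exchanging $\ell$ and $m$. In $\pi$, the entry $m$ exceeds everything before it and $\ell$ is less than everything after it, so neither is the middle of a $321$. Any other entry that is the middle of a $321$ in $\pi$ would be so in $\sigma$ as well, because the inner entries exceed both $\ell$ and $m$. Thus $\pi\in\av_n$, and we obtain a pair of the first alternative.

By the recurrence $C_{n+1}=\sum_{i=0}^nC_iC_{n-i}$, the number of non-adjacent pairs is therefore
\[
2\sum_{i=1}^{n-1}(C_i-C_{i-1})(C_{n-i}-C_{n-i-1})=2\bigl[(C_{n+1}-2C_n)-2(C_n-C_{n-1})+C_{n-1}\bigr].
\]
Adding the $(2n-3)C_{n-1}$ adjacent pairs proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rss}]
For $n=1$, the reverse shuffle squares are the $k$ words with two equal letters. For $n\ge2$, substitute $C_n=\frac{2(2n-1)}{n+1}C_{n-1}$ and $C_{n+1}=\frac{2(2n+1)}{n+2}C_n$ into Lemma~\ref{lem:B} to get
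\[
B_n=\frac{2n^3+9n^2-35n+30}{(n+1)(n+2)}\,C_{n-1}.
\]
Since $C_{n-1}=\frac1n\binom{2n-2}{n-1}$, the theorem follows from Lemma~\ref{lem:reduction}.
\end{proof}

\end{document}
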